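\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kR}{k\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\THR}{\operatorname{THR}}
\newcommand{\rTHH}{\overline{\THH}}
\newcommand{\rTHR}{\overline{\THR}}
\newcommand{\fr}[1]{\langle #1\rangle}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\title{The homotopy type and the ring structure of $\THH(ku)$}
\author{Claude}
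\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological Hochschild homology groups of connective complex $K$-theory are known as a module over $ku_*$. We determine the spectrum $\THH(ku)$ itself as a $ku$-module, integrally, in terms of one explicit complex of free $\Z[u]$-modules. The same complex gives the genuine $C_2$-equivariant homotopy type of the Real topological Hochschild homology of $\kR$. We then compute all products in $\THH_*(ku)$ and the Connes operator, at every prime. Along the way we present the second order topological Hochschild homology ring $\pi_*(S^2\otimes ku)$ by two equations between Witt vectors.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $ku$ be the connective complex $K$-theory spectrum, with $ku_*=\Z[u]$. There is an isomorphism of $ku_*$-modules
\[
\THH_*(ku)\cong ku_*\oplus\cF\oplus\cT,
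\]
where $\cF$ is torsion-free and lies in odd degrees, and $\cT$ is torsion and lies in even degrees. Presentations of $\cF$ and $\cT$ were obtained by Chaminadour \cite{Ch} and by Lee \cite{Lee}. They extend the computation of Angeltveit, Hill and Lawson \cite{AHL} for the Adams summand, which includes the prime $2$. This module determines neither the spectrum $\THH(ku)$ nor its products. In this article we start from it and prove four stronger results.

First, we write down a complex $C=(C^0\to C^1\to C^2)$ of free $\Z[u]$-modules and show that it lists the cells and attaching maps of $\THH(ku)$. That is, there is an equivalence of $ku$-modules
\[
\THH(ku)\simeq ku\vee|C|
\]
(Theorem~\ref{thm:type}). This describes $\THH(ku;M)$ for every $ku$-module $M$. It also shows that the splitting $\cF\oplus\cT$ is not induced by a splitting of $ku$-modules, at any prime.

Second, we lift this equivalence to Real topological Hochschild homology. With the same complex, there is an equivalence of genuine $C_2$-equivariant $\kR$-modules $\THR(\kR)\simeq\kR\vee|C|_{\mathbb R}$ (Theorem~\ref{thm:real}).

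Third, we compute the second order theory. For $p$-typical Witt vectors $\xi=(\xi_0,\xi_1,\dots)$ and $\eta=(\eta_0,\eta_1,\dots)$, put
\[
\Phi(\xi,\eta)=\bigl(p\eta-[u^{p-2}]\xi,\ F\xi-[u^p]\eta\bigr).
\]
Then $\pi_*(S^2\otimes ku)_{(p)}$ is the quotient of $\Z_{(p)}[u,\xi_i,\eta_i]$ by the components of $\Phi$ (Theorem~\ref{thm:second}). These two equations express the relations between the coefficients of the dilogarithm.

Fourth, we determine the ring $\THH_*(ku)$ and its Connes operator $\sigma$ (Theorem~\ref{thm:ring}). At a prime $p$, the module $\cF$ is generated by $y_0=\sigma u$ and classes $y_j$ of degree $2p^j-1$, $j\geq1$. For a suitable torsion generator $z_j$ of degree $2p^j+2$, we have
\[
y_0y_j=p^{j-1}z_j,\qquad y_iy_j=p^{j-i-1}u^{p^i-2}z_j\neq0\quad(1\leq i<j).
\]
The squares $y_j^2$ and the products $\cF\cdot\cT$ and $\cT\cdot\cT$ vanish.

We do not determine the $E_\infty$ structure or the full circle action, and we do not compute $\pi_*(S^n\otimes ku)$ for $n\geq3$.

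Section~\ref{sec:thh} contains background, and Section~\ref{sec:review} states the earlier computations that we use. Section~\ref{sec:complexes} relates three-term complexes to modules over $ku$ and $\kR$. The homotopy types are determined in Section~\ref{sec:type} and the multiplicative structures in Section~\ref{sec:mult}.

Multiplicative results with finite coefficients are due to McClure and Staffeldt \cite{MS}, Angeltveit and Rognes \cite{AR}, and Ausoni \cite{Au}. Angelini-Knoll, Kong and Quigley \cite{AKQ} study $\THR(\kR)$ modulo $(2,u)$. For periodic $K$-theory, the higher order theory was computed by Stonek \cite{St}, and the Real theory by Quinn and Zhu \cite{QZ}. The principle that a $ku$-module is governed by its homotopy and a class in $\operatorname{Ext}^2$ goes back to Bousfield and Wolbert \cite{Wo}. The descent in Section~\ref{sec:mult} is that of \cite{HW,HRW}, first applied to $ku$ in \cite{Lee}. Our use of Witt vectors is modelled on Drinfeld's \cite{Dr}; see also \cite{Cr} for Witt group schemes in the study of relative $\THH$.

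\subsection{Notations and conventions}

We write $P(x)$ and $E(x)$ for polynomial and exterior algebras. The ring $A$ is $\Z[u]$, or $\Z_{(p)}[u]$ or $\Z_p[u]$ when we work $p$-locally or $p$-completely. Modules over $A$ are graded by a \emph{weight}, with $u$ of weight $1$, and $M_w$ is the weight $w$ part of $M$. Maps preserve weights unless we say otherwise. Free modules have finitely many generators below any given weight.

Once a prime $p$ is fixed, we use the following notations:
\begin{itemize}
\item $\alpha_0=u^{p-2}$, and $\alpha_n=u^{p^{n+1}-p^n}$ for $n\geq1$, so that $\alpha_n$ divides $\alpha_{n+1}$;
\item $\beta_{-1}=1$, and $\beta_n=\alpha_0\cdots\alpha_n=u^{p^{n+1}-2}$ for $n\geq0$;
\item $w_0=2$, and $w_j=p^j$ for $j\geq1$;
\item $\epsilon=0$ if $p$ is odd and $\epsilon=1$ if $p=2$, so that $\alpha_n\neq1$ exactly when $n\geq\epsilon$;
\item if $k\equiv-1\pmod p$, the integer $k^+$ is defined by $k=pk^++p-1$; otherwise it is undefined.
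\end{itemize}
A generator whose indices are undefined or out of range is read as zero.

\section{Topological Hochschild homology}\label{sec:thh}

\subsection{Loday constructions}

For a pointed space $X$, the tensor $X\otimes ku$ is an augmented commutative $ku$-algebra. In particular $\THH(ku)=S^1\otimes ku$ splits as $ku\vee\rTHH(ku)$. For a $ku$-module $M$ we have $\THH(ku;M)\simeq M\wedge_{ku}\THH(ku)$.

The circle acts on $\THH(ku)$ by ring maps, the augmentation is invariant, and the Hopf map is zero in $ku_*$. Hence the Connes operator $\sigma$ is a derivation of square zero with values in $\rTHH_*(ku)$.

The suspension of an augmented commutative $ku$-algebra $Q$ is $BQ=ku\wedge_Qku$. We have $B(ku\wedge ku)\simeq\THH(ku)$ and $B^2(ku\wedge ku)\simeq S^2\otimes ku$. We write $\delta$ for the double homology suspension, from the augmentation ideal of $\pi_*Q$ to $\pi_{*+2}B^2Q$. It is natural and $A$-linear, and it vanishes on decomposable elements.

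\subsection{The Real refinement}

Let $\kR$ be connective Real $K$-theory and $\rho$ the real regular representation of $C_2$. Real topological Hochschild homology \cite{DMPR} is the tensor $\THR(\kR)=S^{\rho-1}\otimes\kR$ of commutative $C_2$-ring spectra. It splits as $\kR\vee\rTHR(\kR)$, and its underlying spectrum is $\THH(ku)$. The assembly map gives an equivariant suspension
\begin{equation}\label{eq:susp}
S^{\rho-1}\wedge\kR\longrightarrow\THR(\kR)
\end{equation}
that refines $\sigma$. Equivariant Eilenberg--Mac Lane spectra always have constant coefficients, and $(-)^{\phi}$ denotes geometric fixed points. We use the following standard facts \cite{Du,GM,HK}.
\begin{itemize}
\item[(R1)] Restriction identifies $\pi_{*\rho}\kR$ with $\Z[u]$, and $\kR/(p,u)\simeq H\F_p$.
\item[(R2)] The groups $\pi_{*\rho-j}$ of $\kR$ and of $H\F_p$ vanish for $j=1,2,3$. The module $\pi_{*\rho+1}\kR$ is free over $\F_2[u]$ on the Euler class, of degree $-\rho+1$.
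\item[(R3)] The rings $\pi_*\kR^\phi$ and $\pi_*H\F_2^\phi$ are polynomial over $\F_2$ on one generator, of degree $4$ and $1$ respectively. The second injects into $\pi_*H\F_2^{tC_2}$. By \cite{DMPR}, $\THR(\kR)^\phi\simeq\kR^\phi\wedge_{ku}\kR^\phi$.
\item[(R4)] The classes $\bar\xi_1^2,\bar\xi_2^2,\bar\xi_3\in H_*(ku;\F_2)$ lift to homotopy classes of $H\F_2\wedge\kR$ of degrees $\rho$, $3\rho$ and $3\rho+1$. This is part of the computation of the homology of $\kR$; see \cite{HK,GHIR}.
\end{itemize}

\section{Review of the results on $ku$}\label{sec:review}

In this section everything is localized at $p$. Let $\cF$ and $\cT$ be the odd and even parts of $\rTHH_*(ku)$. A class of $\rTHH_*(ku)$ of degree $2w-1$ or $2w-2$ is given weight $w$.

\begin{theorem}[\cite{Ch,Lee}; \cite{AHL} for $p=2$]\label{thm:known}
The $A$-module $\cF$ has generators $y_j$ of weight $w_j$, for $j\geq0$, with $y_0=\sigma u$, and relations
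\[
py_{j+1}=\alpha_jy_j.
\]
The $A$-module $\cT$ has generators $g(n,k)$ of weight $kp^{n+1}+2$, for $n\geq0$ and $k\geq1$, and relations
\[
\beta_ng(n,k)=0,\qquad p\,g(n,k)=g(n-1,pk)+\alpha_{n+1}g(n+1,k^+).
\]
\end{theorem}

The appendix translates these names into those of \cite{Ch}. At $p=2$ the generators $g(0,k)$ are zero, and removing them gives the presentation of \cite{AHL}.

For $w\geq2$, the group $\cF_w$ is free of rank one. For $w\geq3$, multiplication $u\colon\cF_{w-1}\to\cF_w$ is bijective unless $w$ is a power of $p$, in which case its image is $p\cF_w$. The class $\sigma u$ is twice a generator of $\cF_2$.

For $1\leq d\leq p-1$ and $e\geq0$, the \emph{block} $\mathcal B(d,e)$ is the set of pairs $(n,k)$ with $dp^e\leq kp^n<(d+1)p^e$. Each relation of $\cT$ involves a single block. We may therefore multiply all generators in a block by a common unit.

\begin{proposition}[\cite{AHL,AR,Au,Ch}]\label{prop:known}
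\leavevmode
\begin{enumerate}
\item For $p$ odd, $\THH_*(ku;H\F_p)=E(\sigma u,\lambda)\otimes P(\mu)$ with $|\lambda|=2p-1$ and $|\mu|=2p$. The classes $\lambda$ and $\mu$ map to the non-zero classes $\sigma\bar\xi_1$ and $\sigma\bar\tau_1$ of $\THH_*(H\Z;H\F_p)$.
\item For $p=2$, $\THH_*(ku;H\F_2)=E(\sigma(\bar\xi_1^2),\sigma(\bar\xi_2^2))\otimes P(\sigma\bar\xi_3)$, with generators of degrees $3$, $7$ and $8$.
\item For $j>\epsilon$, multiplication by $y_\epsilon$ is injective on $\THH_{2p^j-1}(ku;H\Z_{(p)})$.
\end{enumerate}
\end{proposition}

For $p$ odd, claim 3 is contained in the isomorphism $\THH_*(ku;H\Z_{(p)})\cong\THH_*(H\Z_{(p)})\otimes E(\sigma u)$ of \cite[Section 3.1]{Ch}. For $p=2$ it is in \cite[Section 3.2]{AHL}. Claims 1 and 2 show that $\THH_*(ku;H\F_p)$ has dimension at most one in each degree.

\section{Modules from three-term complexes}\label{sec:complexes}

In this section $R$ is $ku$ or $\kR$, possibly localized or completed at $p$. For $ku$ we read $\rho$ as $2$. If $L$ is a free $A$-module, $R\fr L$ is the wedge with one copy of $\Sigma^{w\rho}R$ for each generator of weight $w$. Homotopy classes of $R$-module maps $R\fr L\to M$ correspond to $A$-linear maps $L\to\pi_{*\rho}M$.

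\begin{definition}
A \emph{short complex} is a complex $D=(D^0\to D^1\to D^2)$ of free $A$-modules. Let $Z(D)$ be the fiber of $R\fr{D^1}\to R\fr{D^2}$. A \emph{realization} of $D$ is the fiber of a map $R\fr{D^0}\to Z(D)$ lifting the differential.
\end{definition}

Equivalently, a realization is a module $X$ with a filtration $X^2\to X^1\to X^0=X$, with successive quotients $\Sigma^{-s}R\fr{D^s}$, whose connecting maps are the differentials. Here $X^1=\Sigma^{-1}Z(D)$. Realizations exist because of the exact sequence
\begin{equation}\label{eq:Z}
0\to H^2(D)\otimes_A\pi_{*\rho+1}R\to\pi_{*\rho}Z(D)\to\ker(D^1\to D^2)\to0.
\end{equation}

\subsection{Realizations over $ku$}

Over $ku$ the left term of \eqref{eq:Z} vanishes. The realization is then unique up to equivalence, and we denote it by $|D|$.

Let $M$ be a $ku$-module with homotopy in even degrees. The spectral sequence of the filtration of $M\wedge_{ku}|D|$ has three columns, and its $d_2$ vanishes by parity. Writing $H^s=H^s(D\otimes_A\pi_{2*}M)$, we obtain, naturally in $M$,
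\begin{equation}\label{eq:groups}
\begin{gathered}
\pi_{2w-1}(M\wedge_{ku}|D|)\cong H^1_w,\\
0\to H^2_{w+1}\to\pi_{2w}(M\wedge_{ku}|D|)\to H^0_w\to0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:compare}
If $|D|$ and $|D'|$ are equivalent and their even homotopy is torsion, then $D$ and $D'$ are homotopy equivalent.
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$ be an equivalence from $|D|$ to $|D'|$. The modules $H^0(D)$ and $H^0(D')$ are torsion-free, so they vanish by \eqref{eq:groups}. Thus $Y^2\to Y$ is onto in even degrees, and $f$ lifts to a map $X^2\to Y^2$.

The map $Y^1/Y^2\to Y/Y^2$ is onto in odd degrees, so the induced map $X^1/X^2\to Y/Y^2$ lifts to $Y^1/Y^2$. Passing to cofibers gives a map $X/X^1\to Y/Y^1$. These three maps form a chain map $D\to D'$ that induces $\pi_*f$ on $H^1$ and $H^2$. It is a quasi-isomorphism of bounded free complexes, hence a homotopy equivalence.
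\end{proof}

\subsection{Realizations over $\kR$}

Call a short complex $D$ \emph{rigid} if every $A$-linear map $D^0\to H^2(D)/2$ raising weight by one factors through the differential $D^0\to D^1$. This property depends only on the homotopy type of $D$.

\begin{lemma}\label{lem:rigid}
Let $R=\kR^\wedge_p$. If $D$ is rigid and $D'$ is a short complex homotopy equivalent to $D$, then any realizations of $D$ and $D'$ are equivalent.
\end{lemma}

\begin{proof}
Over the graded local ring $\Z_p[u]$, a short complex is the sum of a minimal complex and of shifts of $A\xrightarrow{\mathrm{id}}A$. The latter have zero as a realization. After adding such summands to $D$ and $D'$, we may assume that $D=D'$.

Let $q\colon Z(D)\to R\fr{D^1}$ be the projection. By \eqref{eq:Z}, (R2) and rigidity, two lifts of the differential $d$ differ by $\psi d$, for some $\psi\colon R\fr{D^1}\to Z(D)$ with $q\psi=0$. Then $1+\psi q$ is an automorphism of $Z(D)$ carrying one lift to the other.
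\end{proof}

\begin{lemma}\label{lem:cells}
Let $R=\kR^\wedge_p$, and let $M$ be a bounded below $p$-complete $R$-module. Suppose that there is an equivalence of $H\F_p$-modules
\[
M/(p,u)\simeq\bigvee_i\Sigma^{n_i\rho-s_i}H\F_p,\qquad s_i\in\{0,1,2\},\quad n_i\to\infty.
\]
Then $M$ is a realization of a short complex.
\end{lemma}

\begin{proof}
Let $N$ be bounded below and $p$-complete, with $\pi_{*\rho-s-1}(N/(p,u))=0$. We claim that $\pi_{*\rho-s}N$ surjects onto $\pi_{*\rho-s}(N/(p,u))$. In the tower $N/(p^k,u)$, the groups $\pi_{*\rho-s-1}$ vanish and the maps on $\pi_{*\rho-s}$ are onto. Hence every class lifts to the limit $N/u$, and $\pi_{*\rho-s-1}(N/u)=0$. The same argument applies to the tower $N/u^k$, whose limit is $N$ by connectivity. This proves the claim.

By (R2), the claim applies to $M$ with $s=2$. Lift the generators with $s_i=2$ to a map $\Sigma^{-2}R\fr{D^2}\to M$, and let $M'$ be its cofiber. Only the summands with $s_i\leq1$ remain in $M'/(p,u)$, so the claim applies to $M'$ with $s=1$. We get a map $\Sigma^{-1}R\fr{D^1}\to M'$ with cofiber $M''$. In the same way we get a map $R\fr{D^0}\to M''$. It is an equivalence modulo $(p,u)$, hence an equivalence. This is the required filtration.
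\end{proof}

\subsection{Gluing the primes}

\begin{lemma}\label{lem:glue}
Let $R$ be $ku$ or $\kR$, and let $L\to M$ and $L\to M'$ be maps of $R$-modules with rationally trivial cofibers. If $M^\wedge_p\simeq(M')^\wedge_p$ under $L^\wedge_p$ for every $p$, then $M\simeq M'$.
\end{lemma}

\begin{proof}
The functor $\Gamma_p=\Sigma^{-1}\mathbb S/p^\infty\wedge-$ factors through $p$-completion. The cofiber $Y$ of $L\to M$ is $\bigvee_p\Gamma_pY$. Its connecting map $Y\to\Sigma L$ is the sum of the composites $\Gamma_pY\to\Gamma_p\Sigma L\to\Sigma L$. So the fiber $M$ of this map is determined by the completions of $L\to M$.
\end{proof}

\section{The homotopy type of $\THH(ku)$}\label{sec:type}

\subsection{The complex $C$}

\begin{definition}\label{def:C}
For a prime $p$, let $C(p)$ be the short complex over $\Z[u]$ with the following generators, for $n\geq0$:
\begin{itemize}
\item $y_0\in C(p)^1$, of weight $2$, also written $s(-1,0)$;
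\item $m(n,k)\in C(p)^0$ and $s(n,k)\in C(p)^1$ for $k\geq0$, of weight $(k+1)p^{n+1}$;
\item $r(n,k)\in C(p)^1$ and $g(n,k)\in C(p)^2$ for $k\geq1$, of weight $kp^{n+1}+2$.
\end{itemize}
The differential is given by $dy_0=0$ and
\begin{align*}
d\,m(n,k)&=p\,s(n,k)-\alpha_ns(n-1,pk)-s(n+1,k^+)-\beta_nr(n,k),\\
d\,r(n,k)&=p\,g(n,k)-g(n-1,pk)-\alpha_{n+1}g(n+1,k^+),\\
d\,s(n,k)&=\beta_ng(n,k).
\end{align*}
The complex $C$ is obtained from $\bigoplus_pC(p)$ by identifying all the copies of $y_0$.
\end{definition}

The identity $d^2=0$ follows from $\beta_n=\alpha_n\beta_{n-1}$. We write $y_j=s(j-1,0)$. The generators with $k=0$ span a subcomplex $C_\cF$ of $C(p)$, in which $d\,m(j,0)=py_{j+1}-\alpha_jy_j$. Let $(C_\cT,d_\cT)$ be the quotient, spanned by the generators with $k\geq1$. On these generators, $d$ and $d_\cT$ differ only in that
\begin{equation}\label{eq:twist}
d\,m(n,p-1)=d_\cT\,m(n,p-1)-y_{n+2}.
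\end{equation}

\begin{lemma}\label{lem:homology}
After localization at $p$, the complexes $C_\cF$ and $C_\cT$ are resolutions of $\cF$ and $\cT$, and the inclusion $C(p)\to C$ is a homotopy equivalence. Moreover, $u^eg(n,k)\neq0$ in $\cT$ for $0\leq e<p^{n+1}-2$.
\end{lemma}

\begin{proof}
The statement on $C_\cF$ is clear. Order the pairs $(n,k)$ with $k\geq1$ lexicographically by $(kp^n,n)$. Both $(n-1,pk)$ and $(n+1,k^+)$ precede $(n,k)$. This filters $C_\cT$ by subcomplexes, and the quotient indexed by $(n,k)$ is the Koszul resolution of $A/(p,\beta_n)$. So $C_\cT$ has cohomology only in degree $2$. That cohomology is $\cT$ by Theorem~\ref{thm:known}, and it is filtered with quotients $A/(p,\beta_n)\{g(n,k)\}$.

The complex $C_\cF/Ay_0$ is filtered with quotients $A\xrightarrow{p}A$. Hence $C(p)/Ay_0$ becomes acyclic when $p$ is inverted. Applying this to the other primes gives the statement on $C$.
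\end{proof}

\begin{lemma}\label{lem:weights}
Work $p$-locally, and put $z_j=g(j-1,1)$ for $j\geq1$.
\begin{enumerate}
\item The module $\cT$ vanishes in weights $p^j$ and $p^j+1$.
\item For $\epsilon\leq i<j$, the group $\cT_{p^j+w_i}$ is cyclic of order $p^{j-i}$, generated by $\beta_{i-1}z_j$.
\item Every element of $\cT$ of weight $(k+1)p^{n+1}+1$ is divisible by $\beta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\cT_w$ is spanned by the elements $u^eg(n',k')$ with
\[
w=k'p^{n'+1}+(e+2),\qquad k'\geq1,\qquad 2\leq e+2<p^{n'+1}.
\]
Thus $e+2$ is the remainder of $w$ modulo $p^{n'+1}$. In claim 1, this remainder would be $0$ or $1$. In claim 3, we must have $n'>n$ and $e+2\equiv1\pmod{p^{n+1}}$, so $e\geq p^{n+1}-1$.

In claim 2, we must have $e+2=w_i$ and $k'=p^{j-1-n'}$. The relations give $g(n',p^{j-1-n'})=p^{j-1-n'}z_j$, so $\beta_{i-1}z_j$ generates. Finally,
\[
p^{j-i-1}\beta_{i-1}z_j=\beta_{i-1}g(i,p^{j-i-1})
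\]
is non-zero by Lemma~\ref{lem:homology}, and $p$ times it is $\beta_{i-1}g(i-1,p^{j-i})=0$.
\end{proof}

\subsection{Computing the attaching maps}

\begin{proposition}\label{prop:local}
After localization at $p$, there is an equivalence of $ku$-modules $|C(p)|\simeq\rTHH(ku)$ that sends $y_j$ to $y_j$ for all $j$.
\end{proposition}

\begin{proof}
The stage $X^1$ of $|C(p)|$ is $\Sigma^{-1}ku\fr{C^1_\cF}\vee Y$, where $Y$ is the cofiber of
\[
\Sigma^{-2}ku\fr{C^1_\cT}\to\Sigma^{-2}ku\fr{C^2_\cT}.
\]
The classes $y_j$ define a map from the first summand to $\rTHH(ku)$. The classes $g(n,k)$ define a map on $\Sigma^{-2}ku\fr{C^2_\cT}$, which extends over $Y$ by Theorem~\ref{thm:known}. We obtain a map $f\colon X^1\to\rTHH(ku)$.

By Lemma~\ref{lem:homology}, $d_\cT$ identifies $C^0_\cT$ with the odd homotopy of $Y$. So $f$ induces a map $\theta\colon C^0_\cT\to\cF$. Changing the extension over $Y$ replaces $\theta$ by $\theta+\psi d_\cT$, where $\psi\colon C^1_\cT\to\cF$ is arbitrary. We use this freedom to simplify $\theta$.

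The generator $r(n,k)$ occurs only in $d_\cT m(n,k)$, with coefficient $-\beta_n$. If $k+1$ is not a power of $p$, the interval $(kp^{n+1},(k+1)p^{n+1}]$ contains no power of $p$. Then
\[
\beta_n\colon\cF_{kp^{n+1}+2}\to\cF_{(k+1)p^{n+1}}
\]
is onto, and we choose $\psi(r(n,k))$ so that $\theta(m(n,k))$ becomes zero.

The remaining generators have weight $p^j$ for some $j\geq2$. For fixed $j$ they are the $m(n,k_n)$ with $k_n=p^{j-1-n}-1$ and $0\leq n\leq j-2$. For $n\leq j-3$, the generator $s(n+1,k_{n+1})$ occurs in $d_\cT m(n,k_n)$ with coefficient $-1$. Since $p\nmid k_{n+1}$, its only other occurrence is in $d_\cT m(n+1,k_{n+1})$. We can therefore make $\theta(m(n,k_n))$ zero for $n=0,\dots,j-3$ in turn.

We have reached
\[
\theta(m(n,p-1))=c_ny_{n+2}\quad(c_n\in\Z_{(p)}),\qquad\theta(m(n,k))=0\quad(k\neq p-1).
\]
If $p=2$, then $\beta_0=1$, and we also use $r(0,1)$ to arrange that $c_0=1$.

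Let $C'$ be the complex obtained from $C(p)$ by replacing $y_{n+2}$ with $c_ny_{n+2}$ in \eqref{eq:twist}. The map $f$ kills the attaching maps of the remaining cells of $|C'|$, so it extends over $|C'|$. By Lemma~\ref{lem:homology}, the cohomology of $C'$ is $\cF$ in degree $1$ and $\cT$ in degree $2$. By \eqref{eq:groups}, the extension is an equivalence.

Suppose that $p$ divides some $c_n$. Then $n\geq\epsilon$, so $u$ divides $\alpha_n$ and $\beta_n$. Both $m(n,p-1)$ and $m(n+1,0)$ are then cycles of weight $p^{n+2}$ in $C'\otimes_A\F_p$. By \eqref{eq:groups}, the group $\THH_{2p^{n+2}}(ku;H\F_p)$ has dimension at least two, contradicting Proposition~\ref{prop:known}. So every $c_n$ is a unit.

The complex $C_\cT$ is the direct sum of its blocks, and $(n,p-1)$ lies in $\mathcal B(p-1,n)$. Multiplying this block by $c_n^{-1}$, for each $n$, gives an isomorphism $C(p)\cong C'$ that is the identity on $C_\cF$.
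\end{proof}

\begin{theorem}\label{thm:type}
There is an equivalence of $ku$-modules, without any localization,
\[
\THH(ku)\simeq ku\vee|C|.
\]
Hence $\THH(ku;M)\simeq M\vee(M\wedge_{ku}|C|)$ for every $ku$-module $M$. If $M$ has homotopy in even degrees, the homotopy of the second summand is given by \eqref{eq:groups} with $D=C$.
\end{theorem}

\begin{proof}
The maps $y_0\colon\Sigma^3ku\to|C|$ and $\sigma u\colon\Sigma^3ku\to\rTHH(ku)$ are rational equivalences. By Lemma~\ref{lem:homology} and Proposition~\ref{prop:local}, Lemma~\ref{lem:glue} applies to them.
\end{proof}

The next consequence of \eqref{eq:twist} is what will determine the products.

\begin{corollary}\label{cor:vanish}
Work $p$-locally. For $i\geq\epsilon$ and $j\geq i+2$, the class $y_j$ maps to zero in $\THH_*(ku;ku/(p,\alpha_i))$. Moreover, no $ku$-module summand of $\THH(ku)$ has homotopy $\cF$.
\end{corollary}

\begin{proof}
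Since $\alpha_i$ divides $\alpha_{j-2}$ and $\beta_{j-2}$, we have $d\,m(j-2,p-1)\equiv-y_j$ modulo $(p,\alpha_i)$. The first claim follows from \eqref{eq:groups}.

A summand with homotopy $\cF$ would be equivalent to $|C_\cF|$, because $C_\cF$ is a resolution of length one. Then $\cF/(p,u)$ would inject into $\THH_*(ku;H\F_p)$. But $y_3$ is non-zero in $\cF/(p,u)$, and it maps to zero by the first claim.
\end{proof}

\subsection{The equivariant homotopy type}

For $p=2$, the following lemma should be compared with the computations of \cite{AKQ}. We include a proof.

\begin{lemma}\label{lem:realmodp}
The $H\F_p$-module $N=\THR(\kR)/(p,u)$ is free on lifts of the monomial basis of Proposition~\ref{prop:known}. A monomial with $s$ exterior factors lifts to a degree of the form $w\rho-s$.
\end{lemma}

\begin{proof}
Let $p$ be odd. Then $N^\phi=0$ and $2$ is invertible, so it suffices to show that the involution acts by $(-1)^w$ on each algebra generator of degree $2w-1$ or $2w$. The class $\sigma u$ lifts to degree $2\rho-1$ by \eqref{eq:susp}. The involution is trivial on $H_*(H\Z;\F_p)$ and reverses the circle. So it acts by $-1=(-1)^p$ on $\sigma\bar\xi_1$ and $\sigma\bar\tau_1$, and therefore on $\lambda$ and $\mu$.

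Let $p=2$. By (R4) and \eqref{eq:susp}, the three algebra generators lift to degrees $2\rho-1$, $4\rho-1$ and $4\rho$. The monomials in these lifts define a map $N'\to N$ from a free module. It is an underlying equivalence, hence an equivalence on Tate constructions. By (R3), $\pi_*(N')^\phi$ injects into $\pi_*(N')^{tC_2}$, and so into $\pi_*N^\phi$. Its Poincar\'e series is
\[
\frac{(1+t)(1+t^3)}{(1-t)(1-t^4)}.
\]
On the other hand $N^\phi\simeq H\F_2^\phi\wedge_{ku}\kR^\phi$, and $H\F_2\wedge_{ku}H\F_2$ has Poincar\'e series $(1+t)(1+t^3)$. The Postnikov filtrations of the two factors show that the displayed series bounds the length of $\pi_*N^\phi$ in each degree. So $N'\to N$ is also an equivalence on geometric fixed points.
\end{proof}

\begin{theorem}\label{thm:real}
Let $|C|_{\mathbb R}$ be any realization of $C$ over $\kR$. There is an equivalence of genuine $C_2$-equivariant $\kR$-modules, without any localization,
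\[
\THR(\kR)\simeq\kR\vee|C|_{\mathbb R}.
\]
\end{theorem}

\begin{proof}
We first show that $C\otimes\Z_p$ is rigid. Only $p=2$ needs an argument, and we may replace $C$ by $C(2)$. Let $\theta\colon C(2)^0\to\cT/2$ raise weight by one. By Lemma~\ref{lem:weights}, we have $\theta(m(n,0))=0$, and for $k\geq1$ we can write $\theta(m(n,k))=\beta_nx_{n,k}$. Then $\theta=\psi d$, where $\psi$ sends $r(n,k)$ to $-x_{n,k}$ and the other generators to zero.

By Lemmas~\ref{lem:realmodp} and~\ref{lem:cells}, the module $\rTHR(\kR)^\wedge_p$ realizes some short complex $D$. Forgetting the action gives $|D|\simeq\rTHH(ku)^\wedge_p$. So $D$ is homotopy equivalent to $C\otimes\Z_p$, by Theorem~\ref{thm:type} and Lemma~\ref{lem:compare}. Lemma~\ref{lem:rigid} now gives
\[
(|C|_{\mathbb R})^\wedge_p\simeq\rTHR(\kR)^\wedge_p.
\]

The cell $y_0$ and the suspension \eqref{eq:susp} of $u$ define maps from $\Sigma^{2\rho-1}\kR$ to $|C|_{\mathbb R}$ and to $\rTHR(\kR)$. Both are rational equivalences, since they are so on underlying spectra and $\kR^\phi$ is torsion. By (R2) and the vanishing of $\cT_3$, restriction identifies $\pi_{2\rho-1}$ of the completed modules with $\pi_3\cong\Z_p$. Both classes are twice a generator of this group. After multiplying by a unit, the $p$-complete equivalence therefore matches them, and Lemma~\ref{lem:glue} applies.
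\end{proof}

\section{The multiplicative structure}\label{sec:mult}

In this section everything is localized at $p$. We write $W$ for the group scheme of $p$-typical Witt vectors over $A$, with Frobenius $F$, Verschiebung $V$ and Teichm\"uller representatives $[a]$. The $k$-th ghost component of a Witt vector $v$ is $v^{(k)}$. Thus $(Fv)^{(k)}=v^{(k+1)}$ and $([a]v)^{(k)}=a^{p^k}v^{(k)}$.

\subsection{Witt vectors and the dilogarithm}

Give $ku$ its standard orientation, which is a map of commutative ring spectra \cite{Jo}, with formal group law $x+y-uxy$. The Puppe sequence of the map of augmented algebras $ku\wedge MU\to ku\wedge ku$ contains
\begin{equation}\label{eq:puppe}
\THH(ku)\to\THH^{MU}(ku)\to B^2(ku\wedge MU)\to S^2\otimes ku.
\end{equation}
The Thom isomorphism and Bott periodicity identify the third term with $ku\wedge BSU_+$. Put
\[
\cP=\THH^{MU}_*(ku),\qquad\cE=ku_*BSU\subset ku_*BU=A[b_1,b_2,\dots].
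\]
The ring $\cP$ is even and free over $A$ \cite[Proposition 2.2.2]{Lee}.

Let $b(x)=1+\sum b_nx^n$, and define $\omega_n$ by $xb'(x)/b(x)=\sum\omega_nx^n$. Then $\operatorname{Spec}ku_*BU$ is the group of big Witt vectors, with ghost components $\omega_n$. It is a product of copies of $W$ indexed by the integers $d\geq1$ prime to $p$. The $d$-th coordinate $h_d$ satisfies $h_d^{(k)}=\omega_{dp^k}$.

Call a subalgebra of $ku_*BU$ \emph{saturated} if the quotient group is torsion-free. A saturated subalgebra is determined by its rationalization. The subalgebra $\cE$ is saturated, since $BU\simeq BSU\times\mathbb{CP}^\infty$.

\begin{lemma}\label{lem:dilog}
Let $\Lambda$ be the $\Q[u]$-module spanned by the elements $\omega_{n+1}-u\omega_n$, $n\geq1$. Let $\tau\colon\Lambda\to\Q[u]$ be the restriction of the linear map
\[
\omega_n\longmapsto u^{n-2}/n.
\]
Then $\cP\to\cE$ is injective with saturated image. Rationally, $\cE$ and $\cP$ are the symmetric algebras on $\Lambda$ and $\ker\tau$.
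\end{lemma}

The values $u^{n-2}/n$ are the ghost components of $\exp(\operatorname{Li}_2(ux)/u^2)$.

\begin{proof}
By Theorem~\ref{thm:known}, $p$ acts invertibly on $\rTHH_*(ku)[u^{-1}]$. So $\THH(ku)\to ku$ becomes an equivalence after reducing modulo $p$ and inverting $u$. The middle map of \eqref{eq:puppe} is a base change of this map, whence $(\cP/p)[u^{-1}]\cong(\cE/p)[u^{-1}]$. As $\cP$ is free, $\cP/p\to\cE/p$ is injective. This proves the first claim.

Rationally $ku\wedge MU$ is the free commutative algebra on the $b_n$, so $\cE$ is polynomial on the $\delta b_n$. The Bott map, pulled back to $\mathbb{CP}^1\times\mathbb{CP}^\infty$, classifies $(L_1-1)(L_2-1)$. As in \cite{AHS}, its class is $b(x+y-uxy)/(b(x)b(y))$ modulo $y^2$. Taking the coefficient of $y$ gives
\[
\pm\sum_{n\geq1}\delta b_n\,x^n=(1-ux)\frac{b'(x)}{b(x)}-b_1=\sum_{n\geq1}(\omega_{n+1}-u\omega_n)x^n.
\]
This identifies the rationalization of $\cE$.

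In $\pi_*(ku\wedge ku)\otimes\Q=\Q[u,u']$, the series $xb(x)$ becomes the strict isomorphism $(1-(1-ux)^{u'/u})/u'$ between the two formal group laws. Differentiating at $u'=u$ gives
\[
b_n\longmapsto-\frac{u^{n-1}}{n(n+1)}(u'-u)\pmod{(u'-u)^2}.
\]
The coefficient here is $\tau(\omega_{n+1}-u\omega_n)$. So the last map of \eqref{eq:puppe} restricts on $\Lambda$ to $\pm\tau\cdot\delta(u'-u)$.

Since $b_1$ maps to $-(u'-u)/2$, we can rationally subtract from each $b_n$, $n\geq2$, a polynomial in $u$ and $b_1$ to get a generator $b'_n$ that maps to zero. Then $ku\wedge MU\to ku\wedge ku$ is rationally the projection that kills the free factor on the $b'_n$. Hence $\cP$ is rationally polynomial on the $\delta b'_n$, and these form a basis of $\ker\tau$.
\end{proof}

\begin{lemma}\label{lem:saturated}
Consider a family of homogeneous homomorphisms $\operatorname{Spec}ku_*BU\to W$. Suppose that their ghost components are $A$-linear combinations of the $\omega_n$ that are linearly independent over $A/p$. Then their Witt components freely generate a saturated subalgebra.
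\end{lemma}

\begin{proof}
We must show that the map of Hopf algebras $\bigotimes\mathcal O(W)\to ku_*BU$ is injective modulo $p$. This can be checked over the field $\F_p(u)$. There the primitives of $\mathcal O(W)$ have as a basis the $p^k$-th powers of the zeroth coordinate, which are the ghost components. By hypothesis the map is injective on primitives. A map of connected coalgebras with this property is injective.
\end{proof}

Let $\Phi=(\Phi_1,\Phi_2)\colon W^2\to W^2$ be given by
\[
\Phi_1(\xi,\eta)=p\eta-[u^{p-2}]\xi,\qquad\Phi_2(\xi,\eta)=F\xi-[u^p]\eta,
\]
where $\xi_i$ has weight $2p^i$ and $\eta_i$ has weight $p^{i+1}$. For $p=2$, use the coordinates $(\Phi_1,\eta)$ on the source and $(\Phi_1,\Phi_2+F\Phi_1)$ on the target. They identify $\Phi$ with the product of the identity of $W$ and of $\Phi'=2F-[u^2]$.

\begin{proposition}\label{prop:witt}
The subalgebra $\cP$ is a Hopf subalgebra of $\cE$. The homomorphism $\operatorname{Spec}\cE\to\operatorname{Spec}\cP$ is isomorphic to $\Phi\times\mathrm{id}$ if $p$ is odd, and to $\Phi'\times\mathrm{id}$ if $p=2$. Here $\mathrm{id}$ is the identity of a product of copies of $W$.
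\end{proposition}

\begin{proof}
Put $v_d=h_d-[u^{d-1}]h_1$ for $d\geq2$ prime to $p$, and $v_p=Fh_1-[u^{p-1}]h_1$. (The last operator is that of Sekiguchi and Suwa \cite{SS}.) In both cases
\[
v_d^{(k)}=\omega_{dp^k}-u^{(d-1)p^k}\omega_{p^k},\qquad\tau(v_d^{(k)})=\frac{1-d}{d}\cdot\frac{u^{dp^k-2}}{p^k}.
\]
These ghost components are independent modulo $p$ and form a basis of $\Lambda$. By Lemmas~\ref{lem:dilog} and~\ref{lem:saturated}, the components of the $v_d$ freely generate $\cE$.

Put $\eta=v_p/(1-p)$. Put $\xi=-2v_2$ if $p$ is odd, and $\xi=2\eta$ if $p=2$. For $d\geq3$ prime to $p$, put $v'_d=v_d-\frac{1-d}{d}[u^{d-2}]\xi$. Then $\eta$, the $v'_d$ and, for $p$ odd, $\xi$ are coordinates on $\operatorname{Spec}\cE$. At every prime,
\[
\tau(\xi^{(k)})=\frac{u^{2p^k-2}}{p^k},\qquad\tau(\eta^{(k)})=\frac{u^{p^{k+1}-2}}{p^{k+1}},\qquad\tau\bigl((v'_d)^{(k)}\bigr)=0.
\]
It follows that $\tau$ also kills
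\[
\Phi_1^{(k)}=p\eta^{(k)}-u^{(p-2)p^k}\xi^{(k)}\quad\text{and}\quad\Phi_2^{(k)}=\xi^{(k+1)}-u^{p^{k+1}}\eta^{(k)}.
\]

Consider the family formed by $\Phi_1$, $\Phi_2$ and the $v'_d$. For $p=2$ we omit $\Phi_1$, which is zero, and note that $\Phi_2=\Phi'(\eta)$. The quotient of $\Lambda$ by the ghost components of this family is generated by $\xi^{(0)}$, and $\tau(\xi^{(0)})=1$. So these ghost components span $\ker\tau$. The formulas above show that they are independent modulo $p$. By the same two lemmas, the Witt components of the family freely generate $\cP$.
\end{proof}

\subsection{Second order $\THH$ and descent}

In characteristic $p$ we have $p=VF$ on $W$. Modulo $(p,u)$ we therefore get
\begin{equation}\label{eq:fiber}
\Phi(\xi,\eta)=(VF\eta,\,F\xi)\quad(p\text{ odd}),\qquad\Phi'(\eta)=VF^2\eta\quad(p=2),
\end{equation}
where $F$ raises each component to the $p$-th power.

\begin{theorem}\label{thm:second}
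For every prime $p$, there is an isomorphism of graded $\Z_{(p)}[u]$-algebras
\[
\pi_*(S^2\otimes ku)\cong\frac{\Z_{(p)}[u][\xi_i,\eta_i\mid i\geq0]}{\bigl(\text{components of }p\eta-[u^{p-2}]\xi\text{ and of }F\xi-[u^p]\eta\bigr)},
\]
with $|\xi_i|=4p^i$ and $|\eta_i|=2p^{i+1}$. In particular, this ring lies in even degrees.
\end{theorem}

For example, the zeroth components give $p\eta_0=u^{p-2}\xi_0$ and $\xi_0^p+p\xi_1=u^p\eta_0$.

\begin{proof}
By \eqref{eq:puppe}, there is a K\"unneth spectral sequence
\[
\operatorname{Tor}^{\cP}_*(\cE,A)\Rightarrow\pi_*(S^2\otimes ku).
\]
By Proposition~\ref{prop:witt}, its $E^2$-page is the homology of the Koszul complex $K$ on the components of $\Phi$, or of $\Phi'$ if $p=2$. The ring in the statement is $H_0(K)$.

By \eqref{eq:fiber}, modulo $(p,u)$ one component vanishes and the others form a regular sequence. So $K\otimes_A\F_p$ has homology only in degrees $0$ and $1$. As a complex of free $A$-modules, $K$ is thus equivalent to a minimal complex in these two degrees. In particular $H_1(K)$ is torsion-free. It vanishes rationally, because $\cE$ is rationally free over $\cP$ by Lemma~\ref{lem:dilog}. Hence $H_i(K)=0$ for $i>0$, and the edge homomorphism is an isomorphism of rings.
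\end{proof}

\begin{proposition}\label{prop:descent}
Let $W^2$ act on $W^2$ by translation through $\Phi$. There is an isomorphism of $A$-algebras
\[
\THH_*(ku)\cong H^*(W^2,\mathcal O(W^2)).
\]
The summands $A$, $\cF$ and $\cT$ correspond to $H^0$, $H^1$ and $H^2$, and $H^s=0$ for $s\geq3$. In particular $\cF\cdot\cT=0$ and $\cT\cdot\cT=0$.
\end{proposition}

\begin{proof}
Consider the descent spectral sequence of $\THH(ku)\to\THH^{MU}(ku)$, as in \cite[Section 3]{Lee}. It is multiplicative, and it converges strongly because the fiber of this map is $1$-connective.

The coaction in the Puppe sequence identifies the $E_1$-page with the cobar complex $\cP\otimes_A\cE^{\otimes s}$, and it makes $\cP\to\cE$ a map of comodules. The coproduct on $\cE$ used here comes from the suspension. It agrees with Witt addition, since the rational generators $\delta b_n$ are primitive for both. So $E_2^s=H^s(\operatorname{Spec}\cE,\cP)$. Identity factors do not change this cohomology, so by Proposition~\ref{prop:witt} it is $H^s(W^2,\mathcal O(W^2))$.

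Work modulo $(p,u)$, and let $N$ be the kernel of $\Phi$. By \eqref{eq:fiber}, $N$ is an extension of $\ker F$ by $\ker F$. Every Witt vector is uniquely of the form $[x]+Vv$, so the target of $\Phi$ is equivariantly $\mathbb A^1\times(W^2/N)$. By Shapiro's lemma, the cohomology is $\F_p[x]\otimes H^*(N,\F_p)$. The Cartier dual of $\ker F$ is the formal additive group, so $\ker F$ has cohomology only in degrees $0$ and $1$. Therefore $H^s(N,\F_p)=0$ for $s\geq3$.

The cobar complex consists of free $A$-modules of finite type. The long exact sequences for $u$ and $p$, with Nakayama's lemma, now give $E_2^s=0$ for $s\geq3$. All internal degrees are even, so the spectral sequence collapses. We have $E_2^0=A$, since $\cP\subset\cE$. By parity, $\cF$ is the part detected in filtration $1$ and $\cT$ is the part in filtration $2$. Thus $A\oplus\cF\oplus\cT$ is a multiplicative splitting of the filtration.
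\end{proof}

\subsection{Computing the products and the Connes operator}

It remains to compute $\cF\cdot\cF$. The following lemma lets us pass from one product to the next.

\begin{lemma}\label{lem:product}
Let $Q$ be a $ku$-algebra and $\alpha$ a positive power of $u$. Let $x_0,x_1\in\pi_*Q$ satisfy $px_1=\alpha x_0$, and let $y\in\pi_*Q$ map to zero in $\pi_*(Q/(p,\alpha))$. Then there is a class $x\in\pi_*Q$ such that
\[
x_0y=px\qquad\text{and}\qquad x_1y=\alpha x.
\]
\end{lemma}

\begin{proof}
Let $e\colon I\to ku$ be the fiber of $ku\to ku/(p,\alpha)$, so that $\pi_*I$ is the ideal $(p,\alpha)$. The module $I$ has two even cells and one odd cell, attached along the Koszul relation. Hence there is a map $\iota\colon\Sigma^{|x_0|}I\to Q$ with $\iota(p)=x_0$ and $\iota(\alpha)=x_1$.

Since $\pi_*I$ is even, a self-map of $I$ of even degree is determined by its effect on homotopy. For $c\in\pi_*I$, multiplication by $e(c)$ on $I$ is therefore homotopic to the composite
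\[
I\xrightarrow{\ e\ }ku\xrightarrow{\ c\ }\Sigma^{-|c|}I.
\]

By hypothesis, $y$ lifts to a class $\tilde y\in\pi_*(I\wedge_{ku}Q)$. Smashing the homotopy with $Q$ gives $e(c)\tilde y=c\wedge y$. Let $x$ be the image of $\tilde y$ under $\iota\wedge Q$ followed by the multiplication of $Q$. Then $e(c)x=\iota(c)y$, and we take $c=p$ and $c=\alpha$.
\end{proof}

\begin{theorem}\label{thm:ring}
Let $p$ be any prime. The generators of Theorem~\ref{thm:known} can be chosen so that, with $z_j=g(j-1,1)$, the products in $\THH_*(ku)=A\oplus\cF\oplus\cT$ are as follows:
\begin{itemize}
\item $y_iy_j=-y_jy_i=p^{j-i-1}u^{w_i-2}z_j$ for $0\leq i<j$;
\item $y_j^2=0$ for $j\geq0$;
\item $\cF\cdot\cT=0$ and $\cT\cdot\cT=0$.
\end{itemize}
For $i<j$ the product $y_iy_j$ has order exactly $p$, unless $p=2$ and $i=0$, in which case it is zero. The Connes operator is given by
\[
\sigma(u^k)=ku^{k-1}y_0,\qquad\sigma(u^ky_j)=kp^{j-1}u^{k-1}z_j\quad(j\geq1),
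\]
and it vanishes on $Ay_0$ and on $\cT$.
\end{theorem}

\begin{proof}
The products with $\cT$ vanish by Proposition~\ref{prop:descent}. The product $y_iy_j$ lies in $\cT_{w_i+w_j}$. The squares vanish by graded commutativity if $p$ is odd, and by claim 1 of Lemma~\ref{lem:weights} if $p=2$. Note that $u^{w_i-2}=\beta_{i-1}$.

Fix $j>\epsilon$. We first treat $i=\epsilon$. The class $y_j$ is not divisible by $u$, so its image in $\THH_*(ku;H\Z_{(p)})$ is non-zero. By Proposition~\ref{prop:known}, $y_\epsilon y_j\neq0$. Next,
\[
p\,y_\epsilon y_j=\alpha_{j-1}y_\epsilon y_{j-1}.
\]
This is zero if $j-1=\epsilon$. Otherwise $y_\epsilon y_{j-1}$ has weight at most $p^j$, while the product has weight $p^j+2$. So the product lies in $u^2\cT_{p^j}=0$. Thus $y_\epsilon y_j$ has order $p$ in the cyclic group of order $p^{j-\epsilon}$ generated by $z_j$. After multiplying the block $\mathcal B(1,j-1)$ by a unit, we have $y_\epsilon y_j=p^{j-\epsilon-1}z_j$. These blocks are disjoint for distinct $j$.

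Now assume the formula for some $i$ with $\epsilon\leq i\leq j-2$. By Corollary~\ref{cor:vanish}, Lemma~\ref{lem:product} applies with $x_0=y_i$, $x_1=y_{i+1}$, $y=y_j$ and $\alpha=\alpha_i$. It gives a class $x$ with
\[
px=p^{j-i-1}\beta_{i-1}z_j,\qquad y_{i+1}y_j=\alpha_ix.
\]
The first equation shows that $x$ lies in $\cT_{p^j+w_i}$. By claim 2 of Lemma~\ref{lem:weights}, $x=c\,\beta_{i-1}z_j$ with $c\equiv p^{j-i-2}\pmod{p^{j-i-1}}$. Since $\beta_iz_j$ has order $p^{j-i-1}$, we get
\[
y_{i+1}y_j=c\,\beta_iz_j=p^{j-i-2}\beta_iz_j.
\]
This completes the induction. If $p=2$ and $i=0$, both sides of the formula vanish, because $y_0y_j=2y_1y_j=0$ and $2^{j-1}z_j=g(0,2^{j-1})=0$.

Finally, $\sigma y_0=\sigma\sigma u=0$, and for $j\geq1$ the class $\sigma y_j$ lies in $\cT_{p^j+1}=0$. The group $\sigma(\cT)$ is torsion and lies in $\cF$, so it is zero. The remaining formulas follow from the Leibniz rule.
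\end{proof}

Products of classes of $\rTHH_*(ku)$ are torsion, so these formulas, taken at all primes, also determine the integral ring.

\appendix
\section{Appendix: table of the generators}

In the last row, $a$ is prime to $p$ and $0\leq h<n$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Name here & Name in \cite{Ch} & Weight & Degree\\\hline
$y_0$ & $\sigma u$ & $2$ & $3$\\\hline
$y_j$, $j\geq1$ & $v_0^{j-1}\mu_{p^j}$ & $p^j$ & $2p^j-1$\\\hline
$z_j$ & $\sigma u\mu_{p^j}$ & $p^j+2$ & $2p^j+2$\\\hline
$g(n-h-1,ap^h)$ & $v_0^h\sigma u\mu_{ap^n}$ & $ap^n+2$ & $2ap^n+2$\\\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{AHS} M. Ando, M. J. Hopkins and N. P. Strickland. Elliptic spectra, the Witten genus and the theorem of the cube. \emph{Invent. Math.} 146, 2001.
\bibitem{AKQ} G. Angelini-Knoll, H. J. Kong and J. D. Quigley. Real syntomic cohomology. arXiv:2505.24734.
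\bibitem{AHL} V. Angeltveit, M. A. Hill and T. Lawson. Topological Hochschild homology of $\ell$ and $ko$. \emph{Amer. J. Math.} 132, 2010.
\bibitem{AR} V. Angeltveit and J. Rognes. Hopf algebra structure on topological Hochschild homology. \emph{Algebr. Geom. Topol.} 5, 2005.
\bibitem{Au} C. Ausoni. Topological Hochschild homology of connective complex $K$-theory. \emph{Amer. J. Math.} 127, 2005.
\bibitem{Ch} M. Chaminadour. A computation of $\THH_*(ku)$ using a gathered spectral sequence. arXiv:2511.02346.
\bibitem{Cr} P. Cranford. Generalized Thom spectra, conjugate stacks, and truncated Brown--Peterson spectra. arXiv:2610.18754.
\bibitem{DMPR} E. Dotto, K. Moi, I. Patchkoria and S. P. Reeh. Real topological Hochschild homology. \emph{J. Eur. Math. Soc.} 23, 2021.
\bibitem{Dr} V. Drinfeld. Prismatization. \emph{Selecta Math.} 30, 2024.
\bibitem{Du} D. Dugger. An Atiyah--Hirzebruch spectral sequence for $KR$-theory. \emph{$K$-Theory} 35, 2005.
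\bibitem{GM} J. P. C. Greenlees and L. Meier. Gorenstein duality for Real spectra. \emph{Algebr. Geom. Topol.} 17, 2017.
\bibitem{GHIR} B. J. Guillou, M. A. Hill, D. C. Isaksen and D. C. Ravenel. The cohomology of $C_2$-equivariant $\mathcal A(1)$ and the homotopy of $ko_{C_2}$. \emph{Tunis. J. Math.} 2, 2020.
\bibitem{HRW} J. Hahn, A. Raksit and D. Wilson. A motivic filtration on the topological cyclic homology of commutative ring spectra. arXiv:2206.11208.
\bibitem{HW} J. Hahn and D. Wilson. Redshift and multiplication for truncated Brown--Peterson spectra. \emph{Ann. of Math.} 196, 2022.
\bibitem{HK} P. Hu and I. Kriz. Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence. \emph{Topology} 40, 2001.
\bibitem{Jo} M. Joachim. Higher coherences for equivariant $K$-theory. In \emph{Structured ring spectra}, London Math. Soc. Lecture Note Ser. 315, 2004.
\bibitem{Lee} D. J. Lee. Integral topological Hochschild homology of connective complex $K$-theory. arXiv:2206.02411.
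\bibitem{MS} J. E. McClure and R. E. Staffeldt. On the topological Hochschild homology of $bu$, I. \emph{Amer. J. Math.} 115, 1993.
\bibitem{QZ} R. Quinn and Q. Zhu. Structured Real Snaith equivalences. arXiv:2606.23309.
\bibitem{SS} T. Sekiguchi and N. Suwa. A note on extensions of algebraic and formal groups, IV. \emph{Tohoku Math. J.} 53, 2001.
\bibitem{St} B. Stonek. Higher topological Hochschild homology of periodic complex $K$-theory. arXiv:1801.00156.
\bibitem{Wo} J. Wolbert. Classifying modules over $K$-theory spectra. \emph{J. Pure Appl. Algebra} 124, 1998.
\end{thebibliography}

\end{document}
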